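\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Bound states for a mean-field model for a nucleus]{Symmetric Bound States for a Mean-Field Model for a Nucleus with Any Number of Nucleons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary $\sigma$-$\omega$ mean-field model for a nucleus with $A$ nucleons. We first work in the nonrelativistic limit of nuclear physics, with an attraction larger than a threshold which does not depend on $A$. We prove that every closed-shell configuration of nuclear size is realized by an orthonormal self-consistent solution, whose binding energy and volume are proportional to $A$, and that a symmetric ground state exists for every $A$. We then show that, close to this limit, each of these configurations is realized by a bound state of the relativistic Dirac--Klein--Gordon system.
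\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the existence of nuclei in relativistic mean-field theory. In the $\sigma$-$\omega$ model of Walecka \cite{Wal}, a nucleus is described by $A$ orthonormal spinors $\Psi_j\in L^2(\R^3,\mathbb C^4)$ and two meson fields $S,V$ which solve
\begin{equation}\label{walecka}
\left\{\begin{aligned}
&\big(-i\bm\alpha\cdot\nabla+\beta(m+S)+V\big)\Psi_j=(m-\mu_j)\Psi_j,\\
&(-\Delta+m_\sigma^2)S=-g_\sigma^2\rho_s,\qquad (-\Delta+m_\omega^2)V=g_\omega^2\rho_0 .
\end{aligned}\right.
\end{equation}
Here $\bm\alpha,\beta$ are the Dirac matrices, $\rho_s=\sum_j\Psi_j^*\beta\Psi_j$ and $\rho_0=\sum_j|\Psi_j|^2$. The nucleus is bound if its energy
\[
\cE_{\rm rel}=\sum_j\langle\Psi_j,(-i\bm\alpha\cdot\nabla+\beta m)\Psi_j\rangle+\frac12\int(S\rho_s+V\rho_0)
\]
is less than $Am$.

In nuclei the fields $S$ and $V$ are large and almost cancel. Esteban and Rota Nodari \cite{ER1} formally computed the nonrelativistic limit of \eqref{walecka} in this regime. They obtained, for $\varphi_j,\chi_j:\R^3\to\mathbb C^2$ and a coupling constant $a>0$,
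\begin{equation}\label{limit}
\left\{\begin{aligned}
&i\bm\sigma\cdot\nabla\chi_j+\Big(\sum_k|\chi_k|^2-a\rho+b_j\Big)\varphi_j=0,\\
&-i\bm\sigma\cdot\nabla\varphi_j+(1-\rho)\chi_j=0,
\end{aligned}\right.
\qquad \rho=\sum_k|\varphi_k|^2,\quad \int\varphi_j^*\varphi_k=\delta_{jk},
\end{equation}
where $\bm\sigma$ denotes the Pauli matrices. The associated energy, defined for $\rho\le1$, is
\begin{equation}\label{energy}
\cE=\int\frac{\sum_j|\bm\sigma\cdot\nabla\varphi_j|^2}{1-\rho}-\frac a2\int\rho^2 .
\end{equation}

The authors of \cite{ER1} treated $A=1$, as a first step towards the system with several nucleons. Later works also deal with a single wave function. Le Treust and Rota Nodari \cite{LR} found radial solutions with any number of nodes when $a>2b>0$. Minimizers of \eqref{energy} were obtained in \cite{ER2}. Lewin and Rota Nodari \cite{LeR} proved that the positive solution is unique and nondegenerate, and deduced the existence of a one-nucleon solution of \eqref{walecka}; see also \cite{BLR}. For several nucleons, the existence result of Rota Nodari \cite{RN} concerns small coupling constants and assumes binding inequalities. For nonrelativistic Hartree--Fock models of nuclei we refer to Gogny and Lions \cite{GL}. To our knowledge, no solution of \eqref{limit} and no bound state of \eqref{walecka} was known with more than one occupied shell.

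We look for solutions in the form used in the nuclear shell model. For $\kappa\in\mathbb Z\setminus\{0\}$, let $\Omega_{\kappa,l}$, $1\le l\le2|\kappa|$, be the spinor spherical harmonics \cite[Section 4.6]{Th}, normalized by $\int_{S^2}|\Omega_{\kappa,l}|^2=4\pi$. A \emph{shell} consists of the $2|\kappa|$ pairs
\begin{equation}\label{ansatz}
\varphi=g(r)\,\Omega_{\kappa,l},\qquad \chi=if(r)\,\frac{\bm\sigma\cdot x}{r}\,\Omega_{\kappa,l},\qquad r=|x|,
\end{equation}
with $f,g$ real. A full shell has the radial density $2|\kappa|g^2$. If $|\kappa|=1$, each of the two members of the shell already has the radial density $g^2$. Labelling the shells by $j$, we reduce \eqref{limit} to
\begin{equation}\label{ode}
\left\{\begin{aligned}
f_j'+\frac{1-\kappa_j}rf_j&=\Big(\sum_kw_kf_k^2-a\rho+b_j\Big)g_j,\\
g_j'+\frac{1+\kappa_j}rg_j&=(1-\rho)f_j,
\end{aligned}\right.
\qquad\rho=\sum_kw_kg_k^2,
\end{equation}
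where $w_k$ is the number of nucleons in the $k$-th shell. The system of \cite{ER1,LR} is the case of one shell with $\kappa=-1$.

A \emph{configuration} is a finitely supported family $\bn=(n_\kappa)$, where $n_\kappa\in\mathbb N$ counts the occupied shells in the channel $\kappa$. For $|\kappa|=1$ we allow $n_\kappa\in\frac12\mathbb N$, the last shell then holding one nucleon. The mass number is $A=\sum2|\kappa|n_\kappa$. We denote by $\mathcal C_M(A)$ the set of configurations of mass number $A$ such that
\[
n_\kappa\le MA^{1/3}\ \text{ for all }\kappa,\qquad n_\kappa=0\ \text{ for }|\kappa|>MA^{1/3}.
\]
These are the orders of magnitude of a Fermi sea in a ball of volume $A$. The set $\mathcal C_2(A)$ contains the harmonic oscillator fillings for $A=2,8,20,40,\dots$, and it is nonempty for every $A\ge1$. Indeed, with $p=\lceil A^{1/3}\rceil$, add shells in the channels $\kappa=-2,\dots,-p$, at most $p$ in each, as long as the total does not exceed $A$. Then put the remaining nucleons, fewer than $2p$, in the channel $\kappa=-1$.

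Here is our main theorem.

\begin{thm}\label{thm1}
For every $M\ge2$ there are constants $a_M,C_M$ with the following property. If $a\ge a_M$, then for every $A\ge1$ and every $\bn\in\mathcal C_M(A)$ the system \eqref{limit} has a solution with configuration $\bn$ such that
\begin{enumerate}
\item the $\varphi_j,\chi_j$ are smooth and decay exponentially, and $\rho<1$ on $\R^3$;
\item the function $g$ of the $k$-th shell of each channel has exactly $k-1$ zeros on $(0,+\infty)$, and $b_j\ge\frac a2-C_M\sqrt a>0$ for all $j$;
\item the solution minimizes $\cE$ among the orthonormal families with configuration $\bn$, and
\[
-\frac a2A\le\cE\le-\Big(\frac a2-C_M\sqrt a\Big)A;
\]
\item $\int\rho(1-\rho)\le C_MA/\sqrt a$ and $\int_{|x|\le C_MA^{1/3}}\rho\ge A/2$.
\end{enumerate}
\end{thm}

Thus a single value of $a$ binds nuclei of all sizes. Points (3) and (4) express the saturation of the binding energy and of the density. Some lower bound on $a$ is necessary: since $\rho\le1$, the Lieb--Thirring inequality \cite{LT} gives $\cE\ge0$ for small $a$.

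One can also let the energy select the configuration. A \emph{symmetric state} is an orthonormal family of shells, each carrying an occupation number $\nu_j\in[0,1]$. Then $w_j=2|\kappa_j|\nu_j$, and the sums in \eqref{energy} are weighted by the $\nu_j$.

\begin{thm}\label{thm2}
There is $a_*$ such that, for all $a\ge a_*$ and all $A\ge1$, the energy attains its minimum among the symmetric states with $\int\rho=A$. Every minimizer consists of finitely many smooth, exponentially decaying shells which solve \eqref{ode}. There is a Fermi level $\mu\le-a/4$ such that the eigenvalues of the mean-field operator \eqref{h} below $\mu$ are fully occupied and those above $\mu$ are empty.
\end{thm}

To return to \eqref{walecka}, we set
\[
G_\pm=\frac{g_\sigma^2}{m_\sigma^2}\pm\frac{g_\omega^2}{m_\omega^2},\qquad \eps=(4m^2G_+)^{-2/3},\qquad \eta_\sigma=\frac{4\eps m^2}{m_\sigma^2},\qquad \eta_\omega=\frac{4\eps m^2}{m_\omega^2},
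\]
and we measure the distance to the limit by
\[
\delta=\eps+\Big|\frac{G_-}{\eps G_+}-a\Big|+\sqrt{\eta_\sigma}+\sqrt{\eta_\omega}+\frac{|\eta_\sigma-\eta_\omega|}{\eps\sqrt{\eta_\sigma}} .
\]
For instance, $\delta\to0$ if $m_\sigma=m_\omega$ is a fixed multiple of $m$, $m^2G_+\to+\infty$ and $G_-=a\eps G_+$.

\begin{thm}\label{thm3}
Let $a\ge a_M$, $A\ge1$ and $\bn\in\mathcal C_M(A)$. If $\delta$ is small enough, then \eqref{walecka} has a smooth, exponentially decaying, orthonormal solution with configuration $\bn$ such that
\[
0<\mu_j<m,\qquad \cE_{\rm rel}<Am .
\]
As $\delta\to0$, after the scaling \eqref{scaling} and up to a subsequence, it converges in $H^2$ to a solution given by Theorem \ref{thm1}.
\end{thm}

In particular, for every $A$, Walecka's model has a bound nucleus of mass number $A$ for a nonempty open set of parameters. This set depends on $A$, in contrast with the thresholds of Theorems \ref{thm1} and \ref{thm2}. We do not compute these thresholds, and we do not claim that our solutions minimize the energy among nonsymmetric states.

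The shooting method of \cite{ER1,LR} does not extend to \eqref{ode}, so we minimize the energy. Following an idea that goes back to Lieb \cite{Lieb}, and was used for orthonormal nonlinear Schr\"odinger systems in \cite{GLN}, we relax the problem to mixed states. As in the radial Hartree--Fock theory of atoms \cite{Lions}, the simplicity of the radial eigenvalues then restores closed shells. There are three difficulties.

The first one is the denominator $1-\rho$. Because of the spin--orbit coupling, the change of unknown $\varphi=\sin u$ of \cite{LeR} is not available. We keep $\rho$ away from $1$ by means of Riccati inequalities, which follow from minimality alone.

The second one is to show that no nucleon escapes to infinity. There is no Coulomb well to provide bound states, and for large $A$ the energy only controls the proportion of lost nucleons. We locate the depth of the self-consistent well with a pressure identity, which is a local form of the Hugenholtz--Van Hove theorem \cite{HvH}. We then construct bound states from the zero modes $r^{-\kappa-1}\Omega_{\kappa,l}$ of $\bm\sigma\cdot\nabla$. These have no kinetic energy, however small $1-\rho$ is, but they must be cut off. The Pauli principle shows that this can be done at a low cost.

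Finally, the passage to \eqref{walecka} in \cite{LeR} relies on nondegeneracy, which is not known here. We use instead a Lyapunov--Schmidt reduction around the whole set of minimizers.

In section \ref{sec2}, we study the relaxed problem and deduce Theorems \ref{thm1} and \ref{thm2} from a key lemma, which is proved in section \ref{sec3}. Section \ref{sec4} contains the proof of Theorem \ref{thm3}. Two facts on Riccati inequalities are collected in the appendix.

\section{The relaxed problem and the filling of the shells}\label{sec2}

\subsection{Construction of the relaxed problem}

Functions of $r$ are regarded as radial functions on $\R^3$, and integrals are taken with respect to $dx$ unless $dr$ or $ds$ is written. We put $\dv p=r^{-2}(r^2p)'$, so that $\int\phi\dv p=-\int\phi'p$ for $\phi\in C_c^\infty(0,+\infty)$. Let $D_\kappa g=g'+(\kappa+1)g/r$. For $g\in C_c^\infty(0,+\infty)$,
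\begin{equation}\label{kin}
\int(D_\kappa g)^2=\int g'^2+\frac{\kappa(\kappa+1)}{r^2}g^2\ \ge\ \int g'^2+\frac{(\kappa+1)^2}{2r^2}g^2 .
\end{equation}
We denote by $Q_\kappa$ the completion of $C_c^\infty(0,+\infty)$ for the norm $(\int g^2+(D_\kappa g)^2)^{1/2}$.

A \emph{state} is a family $\gamma=(\gamma_\kappa)$ of operators $\gamma_\kappa=\sum_{\kappa_j=\kappa}\nu_j|g_j\rangle\langle g_j|$. Here $0<\nu_j\le1$, and the $g_j\in Q_{\kappa_j}$ are real and orthonormal in each channel. We set
\[
w_j=2|\kappa_j|\nu_j,\qquad\rho=\sum w_jg_j^2,\qquad v=1-\rho,\qquad\tau=\sum w_j(D_{\kappa_j}g_j)^2,
\]
\[
\cT(\gamma)=\sup_{t>0}\int\frac\tau{v+t},\qquad\cE(\gamma)=\cT(\gamma)-\frac a2\int\rho^2
\]
if $\rho\le1$, and $\cE(\gamma)=+\infty$ otherwise. We consider two problems:
\begin{itemize}
\item[$(P_\bn)$] minimize $\cE$ under the constraints $\Tr\gamma_\kappa\le n_\kappa$;
\item[$(P_A)$] minimize $\cE$ under the constraint $\int\rho\le A$.
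\end{itemize}
In both cases
\begin{equation}\label{excess}
\cE(\gamma)+\frac a2A=\cT+\frac a2\int\rho v+\frac a2\Big(A-\int\rho\Big),
\end{equation}
and the three terms on the right are nonnegative.

\subsection{Properties of the minimizers}

In this subsection $a$ and $A$ are fixed. The constants $c,C>0$ may depend on them, but not on the minimizer.

\begin{lem}\label{lemex}
Both problems have minimizers. Every minimizer satisfies $\rho\le C/r^2$ and $\int_{\{v>0\}}\tau/v^2\le aA$.
\end{lem}

\begin{proof}
If $\cE(\gamma)\le0$, then $\int\tau\le\cT\le aA/2$. By \eqref{kin}, $\sqrt\rho$ is then bounded in $H^1$, and $\rho\le C/r^2$ because it is radial.

A minimizing sequence $\gamma^n$ therefore has bounded trace and bounded kinetic energy. Up to a subsequence, it converges weakly to an admissible state $\gamma$, and $\rho^n\to\rho$ in $L^1_{\rm loc}$ by Rellich's theorem. By the radial bounds, $\rho^n\to\rho$ also in $L^2$ and locally uniformly on $(0,+\infty)$. Since $\int\theta\tau$ is weakly lower semicontinuous for every bounded $\theta\ge0$, we get $\cT(\gamma)\le\liminf\cT(\gamma^n)$. Hence $\gamma$ is a minimizer.

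Next, $\tau=0$ a.e. on $\{v=0\}$, and $\cE((1-t)\gamma)\ge\cE(\gamma)$ gives
\[
t\int_{\{v>0\}}\frac{\tau}{v(v+t\rho)}\le at\int\rho^2 .
\]
We divide by $t$ and let $t\to0$.
\end{proof}

From now on $\gamma$ is a minimizer. We put $f_j=D_{\kappa_j}g_j/v$ where $v>0$, and $f_j=0$ elsewhere. We use the $\ell^2$-valued functions $\bg=(\sqrt{w_j}g_j)$ and $\bff=(\sqrt{w_j}f_j)$, the diagonal matrix $L=\operatorname{diag}(\kappa_j+1)$, and
\[
y=\langle\bg,\bff\rangle,\quad u=-\frac{\langle\bg,L\bg\rangle}r,\quad X=\frac{\langle\bff,L\bg\rangle}r,\quad\Lambda=\frac{|L\bg|^2}{r^2},\quad U=|\bff|^2-a\rho .
\]
Then $y^2\le|\bff|^2$, $u^2\le\Lambda$, $\int|\bff|^2\le aA$ and $\int|\bg'|^2+\Lambda/2\le\cT$. From $\bg'=v\bff-L\bg/r$ we obtain
\begin{gather}
\rho'=2vy+2u,\label{rho'}\\
\dv u=\frac{\langle\bg,(2L^2-L)\bg\rangle}{r^2}-2vX\ \ge\ \Lambda-2v|\bff|\sqrt\Lambda\ \ge\ -v^2|\bff|^2,\label{divu}
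\end{gather}
where we used that $L$ has integer entries. In particular, $u$ is locally absolutely continuous on $(0,+\infty)$.

\begin{lem}\label{lemv}
We have $v\ge c>0$. Moreover, on $(0,+\infty)$,
\begin{equation}\label{bochner}
\dv y\ge|\bff|^2-a,\qquad y\ge-\sqrt a,\qquad v'\le4\sqrt a\,v,
\end{equation}
the first inequality holding in the sense of distributions.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that $v(r_0)=0$ for some $r_0>0$, and let $Y$ be a primitive of $2y$. By \eqref{rho'}, $(e^Yv)'=-2e^Yu$. So $e^Yv$ is a nonnegative $C^1$ function, and $u(r_0)=0$. Let $\bar v$ be the maximum of $v$ on $[r_0,r_0+s]$, with $s\le1$. By \eqref{divu}, $-u\le C'\bar v^2$ on this interval, whence $\bar v\le C's\bar v^2$, with constants $C'$ independent of $s$. Thus $\bar v=0$ for small $s$. It follows that $v=0$ on $[r_0,+\infty)$, which contradicts $\rho\in L^1$. Hence $v>0$ on $(0,+\infty)$.

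\emph{Step 2.} Let $0\le\phi\in C_c^\infty(0,+\infty)$ and $\theta=1-t\phi$. For small $t>0$ the state $\theta\gamma\theta$ is admissible. Its densities are $\theta^2\rho$ and $|\theta v\bff+\theta'\bg|^2$. Differentiating its energy at $t=0$, we find
\[
\int\phi\,(|\bff|^2-a\rho^2)+\phi'y\le0 .
\]
This gives the first inequality of \eqref{bochner}. The second one follows from Lemma \ref{lemric}, since $\dv y\ge y^2-a$.

\emph{Step 3.} Let $q=\rho'/v=2y+2u/v$. By \eqref{divu} and Step 2,
\[
\dv q\ge2(|\bff|^2-a)-2v|\bff|^2+(q-2y)q\ge q^2-2yq-2a .
\]
Since $y\ge-\sqrt a$, the right-hand side is at least $3q^2/8$ where $q\le-4\sqrt a$. Lemma \ref{lemric} gives $q\ge-4\sqrt a$, which is the third inequality. Finally, $v\ge1/2$ for $r\ge C$, so that $v\ge\frac12e^{-4C\sqrt a}$ everywhere.
\end{proof}

For $g\in C_c^\infty(0,+\infty)$, \eqref{bochner} gives $\int|\bff|^2g^2\le a\int g^2+2\int|\bff||gg'|$. Hence $\int|\bff|^2g^2\le2a\int g^2+4\int g'^2$, and the quadratic form
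\begin{equation}\label{h}
h_\kappa[g]=\int\frac{(D_\kappa g)^2}v+Ug^2
\end{equation}
is closed on $Q_\kappa$. It defines the \emph{mean-field operator} $h_\kappa$. Since
\[
h_\kappa\ge-\Delta+\frac{\kappa(\kappa+1)}{r^2}-a\rho\ge-a,
\]
the negative spectrum of $h_\kappa$ is discrete, and $h_\kappa>0$ for $|\kappa|\ge C$. Its eigenvalues are simple, because the Wronskian $r^2(f\tilde g-\tilde fg)$ of two eigenfunctions with the same eigenvalue is constant and belongs to $L^1(dr)$. For a configuration $\bn$, we call
\[
\bar w_{\kappa,k}=2|\kappa|\min(1,n_\kappa-k+1),\qquad1\le k\le\lceil n_\kappa\rceil,
\]
the \emph{nominal weights}. They are at least $1$ and their sum is $A$.

\begin{lem}\label{lemEL}
The state $\gamma$ has finite rank, and the $g_j$ can be chosen to be eigenfunctions of $h_{\kappa_j}$ with eigenvalues $-b_j\in[-a,0]$. In particular \eqref{ode} holds. Moreover:
\begin{enumerate}[(i)]
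\item For $(P_\bn)$, only the lowest $\lceil n_\kappa\rceil$ eigenvalues of $h_\kappa$ can be occupied. The $k$-th one has weight at most $\bar w_{\kappa,k}$, with equality if it is negative.
\item For $(P_A)$, there is $\mu\le0$ such that the eigenvalues below $\mu$ are full and those above $\mu$ are empty. If $\mu<0$, then $\int\rho=A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde\gamma$ be a finite-rank state with orbitals in $C_c^\infty(0,+\infty)$ which satisfies the constraints of the problem. We do not require $\tilde\rho\le1$. Since $v\ge c$, the energy of $(1-t)\gamma+t\tilde\gamma$ is differentiable at $t=0$, and minimality gives
\[
\sum2|\kappa|\Tr h_\kappa\tilde\gamma_\kappa\ge\sum2|\kappa|\Tr h_\kappa\gamma_\kappa .
\]
By density, $\gamma$ minimizes this linear functional under the constraints. Points (i) and (ii) then follow from the variational principle for sums of eigenvalues and from simplicity. In case (ii), there are at most $A/2$ full levels, at most one other occupied level in each channel, and none for $|\kappa|\ge C$. So the rank is finite.
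\end{proof}

Equations \eqref{ode} give
\begin{equation}\label{fg}
\dv(f_jg_j)=vf_j^2+(b_j+U)g_j^2 .
\end{equation}
In particular $y$ is locally absolutely continuous, and Lemma \ref{lemric} yields
\begin{equation}\label{ybound}
-\sqrt a\le y\le\sqrt a+1/r .
\end{equation}

\begin{lem}\label{lemreg}
The spinors \eqref{ansatz} built on $\sqrt{\nu_j}\,(f_j,g_j)$ are bounded in $H^s(\R^3)$ for every $s$, uniformly over the minimizers. Those with $b_j>0$ decay exponentially.
\end{lem}

\begin{proof}
We first show that $|\bff|\le C$. Each $g_j$ is bounded, so by \eqref{fg} the function $r^2f_jg_j$ has a limit at $0$. This limit is zero because $f_j\in L^2$. Let $\bff_+$ and $\bff_-$ collect the components with $\kappa_j>0$ and $\kappa_j<0$, and let $r_0=a^{-1/2}$.

If $\kappa_j>0$, an integration by parts gives
\[
\int_0^rs^2vf_j^2\,ds\ge\int_0^rs^2(D_{\kappa_j}g_j)^2ds\ge2\int_0^rg_j^2\,ds .
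\]
Since $b_j+U\ge-a$, \eqref{fg} shows that $f_jg_j\ge0$ on $(0,r_0]$. Then \eqref{ode} gives $(f_j^2)'\ge-2a|f_jg_j|$, so that $|\bff_+|'\ge-a$ on $(0,r_0]$. As $\int|\bff|^2\le aA$, we obtain $|\bff_+|\le C$ on $(0,r_0/2]$.

If $\kappa_j<0$, then $(r^{1-\kappa_j}f_j)'=r^{1-\kappa_j}(b_j+U)g_j$, and $r^{1-\kappa_j}f_j\to0$ at the origin because $f_j\in L^2$. Since $|b_j+U|\le|\bff|^2+a$ and $\rho\le1-c$, we get
\[
|\bff_-|\le\sqrt{1-c}\,\frac zr,\qquad\text{where}\quad z(r)=\frac1r\int_0^rs^2(|\bff|^2+a)\,ds .
\]
Therefore $rz'\le-z+(1-c)z^2+Cr^2$ on $(0,r_0/2]$. By \eqref{bochner} and \eqref{ybound}, $z\le1+\sqrt a\,r+ar^2$. So there is $r_1>0$, independent of the minimizer, such that $rz'\le-\frac c2z+Cr^2$ on $(0,r_1]$. Integrating from $0$, we find $z\le Cr^2$. Hence $|\bff|\le C$ on $(0,r_1]$.

On $[r_1,+\infty)$ we have $|\bff'|\le C(1+|\bff|^2)$ and $\int_{r_1}^\infty|\bff|^2dr\le C$. Thus $|\bff|\le C$ there too.

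The spinors are now bounded in $L^2\cap L^\infty$, so their equations hold across the origin. These equations express $\bm\sigma\cdot\nabla$ of each spinor as a polynomial without constant term. Since $H^s\cap L^\infty$ is an algebra, the $H^s$ bounds follow by induction. Finally, $(f_j,g_j)$ is a square integrable solution of a linear system whose matrix tends to one with eigenvalues $\pm\sqrt{b_j}$. It decays exponentially if $b_j>0$.
\end{proof}

\subsection{The filling of the shells}

It remains to show that the self-consistent well has enough bound states. This is the content of the next lemma, which is proved in section \ref{sec3}.

\begin{lem}\label{key}
\begin{enumerate}[(i)]
\item For $M\ge2$ there are $a_M,C_M$ such that, if $a\ge a_M$ and $\bn\in\mathcal C_M(A)$, every minimizer of $(P_\bn)$ has the following properties. Each $h_\kappa$ has at least $\lceil n_\kappa\rceil$ eigenvalues below $-\frac a2+C_M\sqrt a<0$, and the estimates in points (3) and (4) of Theorem \ref{thm1} hold.
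\item There is $a_*$ such that, if $a\ge a_*$ and $A\ge1$, every minimizer of $(P_A)$ has $\mu\le-a/4$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\gamma$ be a minimizer of $(P_\bn)$. By Lemmas \ref{lemEL} and \ref{key}, all the shells of $\bn$ have their nominal weights and $b_j>0$. So \eqref{ansatz} provides $A$ orthonormal spinors which solve \eqref{limit}. They minimize $\cE$ among the families with configuration $\bn$, since every such family is admissible for $(P_\bn)$. Point (1) follows from Lemmas \ref{lemv} and \ref{lemreg}. The number of zeros is given by Sturm's oscillation theorem: the eigenfunction of the $k$-th eigenvalue below the essential spectrum has exactly $k-1$ zeros \cite[Chapter 14]{Wei}.

Likewise, every minimizer of $(P_A)$ has $\int\rho=A$ and $b_j\ge a/4$. This proves Theorem \ref{thm2}.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec3}

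In this section, the constants $c,C,C_0,\dots$ depend on $M$ only, and not on $a$, $A$ or $\bn$. For $(P_A)$ we take $M=2$. We always assume that $a$ is large, and we put $R_0=A^{1/3}/4$. The ball of radius $R_0$ has volume less than $A/8$.

\subsection{Energy and pressure}

\begin{lem}\label{lemup}
Every minimizer of $(P_\bn)$ with $\bn\in\mathcal C_M(A)$, or of $(P_A)$, satisfies
\begin{equation}\label{small}
\cT+\frac a2\int\rho v+\frac a2\Big(A-\int\rho\Big)\le C\sqrt a\,A .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{excess}, and since $\mathcal C_2(A)\ne\emptyset$, it suffices to construct a trial state for $(P_\bn)$. Let $V_k=\sum_\kappa\bar w_{\kappa,k}$ for $1\le k\le\max\lceil n_\kappa\rceil$. In $\{A^{1/3}<r<2A^{1/3}\}$, choose disjoint annuli $S_k$ of volumes $V_k$, and set
\[
\theta_k(x)=\sin\min\big(\sqrt a\operatorname{dist}(x,\R^3\setminus S_k),\pi/2\big),\qquad\theta=\sum\theta_k,
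\]
\[
\gamma_\kappa=(1-a^{-1/2})\sum_k\frac{\bar w_{\kappa,k}}{2|\kappa|V_k}|\theta_k\rangle\langle\theta_k| .
\]
This state is admissible. It has $\rho=(1-a^{-1/2})\theta^2$ and $\tau\le2\theta'^2+C\theta^2$, because $|\kappa|/r\le M$ on its support. There are at most $CA^{1/3}$ annuli, so the set $\{0<\theta<1\}$ has volume at most $CA/\sqrt a$. Moreover, $\theta'^2\le av$ and $v\ge a^{-1/2}$. Hence $\cT\le C\sqrt aA$ and $\int\rho^2\ge A-CA/\sqrt a$.
\end{proof}

Next, let $e=\sum w_jb_jg_j^2\ge0$. Summing \eqref{fg} over $j$, we get
\begin{equation}\label{U}
U=\dv y-e-a\rho v .
\end{equation}
We introduce the \emph{pressure}
\begin{equation}\label{P}
\cP=v|\bff|^2-2X-e+\frac a2\rho^2 .
\end{equation}
Regarded as a function of $(\bg,\bff,r)$, it satisfies $\partial_{\bff}\cP=2\bg'$ and $\partial_{\bg}\cP=-2(\bff'+2\bff/r)$ along the solution, by \eqref{ode}. Therefore
\[
\cP'=\frac1r\big(6X-4v|\bff|^2\big).
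\]
As $\cP$ is integrable, it tends to $0$ at infinity. Integrating from infinity and using Fubini's theorem, we obtain
\begin{equation}\label{Pbound}
\sup_{r>0}r^3|\cP(r)|+\int|\cP|\le C\Big(\cT+\int|X|\Big).
\end{equation}

\subsection{Proof of point (i)}

The energy bounds and the bound on $\int\rho v$ follow from \eqref{excess} and \eqref{small}. Since $|\kappa_j|\le MA^{1/3}$ and $\rho\le1$, we have
\[
\int\Lambda\le CA^{2/3}\int\frac\rho{r^2}\le CA,\qquad\int|X|\le\int|\bff|\sqrt\Lambda\le C\sqrt a\,A .
\]
Then \eqref{small}--\eqref{Pbound} give the depth of the well:
\begin{equation}\label{depth}
U=\dv y-\frac a2\rho+\cR,\qquad\int|\cR|\le C\sqrt a\,A .
\end{equation}

\textbf{Step 1. Good intervals.} There is $C_0$ such that $|\kappa+1|/r\le C_0$ for $r\ge R_0$ and for all the channels of $\bn$. Let
\[
\cB=a^{-1/2}\big(v|\bff|^2+|\cR|\big)+a^{1/2}\rho v .
\]
Then $2v|\bff|\sqrt\rho\le\cB$ and $\int\cB\le C_1A$. Fix $\ell\in(0,1/4]$ such that $(16C_1+2C_0)\ell\le1/8$, and divide $[R_0,+\infty)$ into intervals $I=[r_I,r_I+\ell]$. We also write $I$ for the corresponding annulus, and $|I|$ for its volume. We say that $I$ is \emph{good} if
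\[
\int_I\rho>0\qquad\text{and}\qquad\int_I\cB\le4C_1\int_I\rho .
\]
The other intervals carry a mass at most $A/4$, and $\int\rho\ge7A/8$ by \eqref{small}. So the good intervals carry a mass at least $A/2$.

Let $I$ be good. Then $\int_I\cB\,dr\le16C_1\ell$. By \eqref{rho'}, $|\rho'|\le\cB+2C_0$, so the oscillation of $\rho$ on $I$ is at most $1/8$. Since $\int_I\rho v\le4C_1a^{-1/2}\int_I\rho$, we have $v\le1/8$ at some point of $I$. Hence $\rho\ge3/4$ on $I$. It follows that $|\bg'|\le v|\bff|+C_0\le\cB+C_0$. So the mean value $\bar\bg$ of $\bg$ over the annulus satisfies
\[
|\bg-\bar\bg|\le1/8\quad\text{on }I .
\]

We now use the Pauli principle $\gamma_\kappa\le1$. Tested against the indicator function of $I$, it gives
\begin{equation}\label{pauli}
\sum_{\kappa_j=\kappa}\bar\bg_j^2\le\frac{2|\kappa|}{|I|}.
\end{equation}
Summing over the channels and using $|\bar\bg|^2\ge1/2$, we get $|I|\le CA^{2/3}$. Thus $r_I\le CA^{1/3}$, which completes the proof of point (4) of Theorem \ref{thm1}. Moreover, there are at least $c_1A^{1/3}$ good intervals.

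Let $\eta=\sqrt\ell/4$, and let $A_0$ be such that $\eta R_0\ge2$ for $A\ge A_0$.

\textbf{Step 2. A lower bound on $v$ for $A\ge A_0$.} Let $I$ be good. By \eqref{pauli}, the components of $\bar\bg$ with $|\kappa_j|\le\eta r_I$ have total squared norm at most $4\eta^2r_I^2/|I|\le1/16$. Hence the other components of $\bg$ have total squared norm at least $\frac34-(\frac38)^2\ge\frac12$ at every point of $I$. For these components, $|\kappa_j+1|/r\ge\eta/4$. Therefore
\[
\Lambda\ge\eta^2/32\quad\text{on }I .
\]

Fix an integer $p$ such that $pc_1\ge M+1$, and divide $I$ into $3p$ equal intervals $J$. Let $\phi\ge0$ be a translate, supported in $J$, of a fixed smooth bump function. We test \eqref{divu} against $\phi$, and we use $u=-v'/2-vy$ and $\Lambda\le C_0^2$. This gives
\[
c\,r_I^2\le\int\phi\Lambda\le-\frac12\int v\Delta\phi+\int\phi'vy+2C_0\int\phi v|\bff|\le Cr_I^2\int_J(v+v|\bff|)\,dr .
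\]
Since $\int_Jv|\bff|^2dr\le C\sqrt a$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{vlow}
\int_Jv\,dr\ge\frac c{\sqrt a}.
\end{equation}

\textbf{Step 3. Bound states for $A\ge A_0$.} Let $J_1,J_2,J_3$ be three consecutive subintervals of a good interval $I$. Let $\zeta$ be the Lipschitz function supported in their union, equal to $1$ on $J_2$, such that $|\zeta'|=v/\int_{J_i}v\,dr$ on $J_i$ for $i=1,3$. For a channel $\kappa$ of $\bn$, we set
\[
\psi=(r/r_I)^{-\kappa-1}\zeta,\qquad\text{so that}\qquad D_\kappa\psi=(r/r_I)^{-\kappa-1}\zeta' .
\]
On $I$, the factor $(r/r_I)^{-\kappa-1}$, its inverse and its derivative are bounded by $C$. By \eqref{vlow}, $\int(D_\kappa\psi)^2/v\le C\sqrt a\,r_I^2$. By \eqref{depth},
\[
\int U\psi^2=-\frac a2\int\psi^2-\int y(\psi^2)'+\int\Big(\frac a2v+\cR\Big)\psi^2 .
\]
The last two terms are at most $C\sqrt a\,r_I^2$. Indeed, $|y|\le2\sqrt a$ on $I$ by \eqref{ybound}, the total variation of $\psi^2$ is bounded, and $\frac a2v+|\cR|\le\sqrt a\,\cB$ on $I$. As $\int\psi^2\ge c\,r_I^2$, we obtain
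\[
h_\kappa[\psi]\le\Big(-\frac a2+C\sqrt a\Big)\int\psi^2 .
\]
Each good interval provides $p$ such functions with disjoint supports. In total we have at least $(M+1)A^{1/3}\ge\lceil n_\kappa\rceil$ of them, and the min-max principle concludes the proof for $A\ge A_0$.

\textbf{Step 4. The case $A<A_0$.} For large $a$, \eqref{small} gives $A-\int\rho\le1/2$. By Lemma \ref{lemEL}, each shell of $\bn$ then corresponds to an eigenfunction $g_j$ with weight $w_j\ge1/2$. In particular, $g_j^2\le2\rho$ and $f_j^2\le2|\bff|^2$. By \eqref{depth},
\[
-b_j=h_{\kappa_j}[g_j]=-\frac a2+\int vf_j^2-2\int yg_jg_j'+\int\Big(\frac a2v+\cR\Big)g_j^2 .
\]
Since $|yg_jg_j'|\le2|\bff|(v|\bff|+\sqrt\Lambda)$, the three integrals are bounded by $C\sqrt a\,A_0$. Hence $b_j\ge\frac a2-C\sqrt a$, and point (i) is proved.

\subsection{Proof of point (ii)}

Here the angular momenta are not bounded a priori, and we use instead the states which live on the surface of the nucleus. We set
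\[
t=1/100,\qquad k=a^{1/3},\qquad\ell=a^{-3/10} .
\]
All the terms $o(\cdot)$ refer to $a\to+\infty$ and are uniform in $A$. Since $\int\Lambda\le2\cT$, we have $\int|X|\le Ca^{3/4}A$. So \eqref{Pbound} gives $|\cP|\le Ca^{3/4}$ for $r\ge R_0$.

\textbf{Step 1. Choice of a surface layer.} We have $\int|\rho'|\le2\sqrt{A\cT}\le Ca^{1/4}A$. Thus the set of points $x$ such that $\int_{|x|}^{|x|+\ell}|\rho'|\,dr\ge t/2$ has volume at most $C\ell a^{1/4}A=o(A)$. By \eqref{small}, the set $\{v\ge t/2\}$ carries a mass $o(A)$. So there is $r_1\ge R_0$ such that $v<t$ on $[r_1,r_1+\ell]$.

Let $R$ be the first radius after $r_1$ at which $v=t$, and let $I=[R-\ell,R]$. Then $v\le t$ on $I$. By \eqref{bochner}, $v\ge te^{-4}$ on $[R-a^{-1/2},R]$.

\textbf{Step 2. Depth of the well in the layer.} By \eqref{divu}, $\Lambda\le2\dv u+4v^2|\bff|^2$. Together with \eqref{bochner}, this gives
\[
\dv(u+3y)\ge\frac{u^2}2+y^2-3a\ge\frac{(u+3y)^2}{11}-3a .
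\]
Applying Lemma \ref{lemric} to $(u+3y)/11$, we get $|u|\le C\sqrt a$ on $I$. Next, on $I$,
\[
2|X|\le2t|\bff|^2+\frac\Lambda{2t}\le4t|\bff|^2+\frac{\dv u}t\le4ta+\dv F,\qquad F:=4ty+\frac ut .
\]
By \eqref{P}, we conclude that
\begin{equation}\label{elow}
e\ge\frac a2(1-t)^2-2|X|-|\cP|\ge\frac{2a}5-\dv F,\qquad|F|\le C\sqrt a\qquad\text{on }I .
\end{equation}

\textbf{Step 3. Surface states.} Let $\zeta$ be equal to $1$ for $r\le R-a^{-1/2}$, equal to $0$ for $r\ge R$, and affine in between. For each integer $n\in[kR/2,kR]$, we consider $\psi_n=(r/R)^{n-1}\zeta$ in the channel $\kappa=-n$. Then $\int\psi_n^2\ge cR^2/k$, and $\int(D_{-n}\psi_n)^2/v\le C\sqrt aR^2$ by Step 1.

Let $\theta$ be a smooth nondecreasing function, equal to $0$ for $r\le R-\ell$ and to $1$ for $r\ge R-\ell/2$. By \eqref{U}, $U\le\dv y-\theta e$. The total variations of $\psi_n^2$ and $\theta\psi_n^2$ are at most $2$, and $\psi_n$ is nondecreasing for $r\le R-a^{-1/2}$. So \eqref{ybound} and \eqref{elow} give
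\[
h_{-n}[\psi_n]\le-\frac{2a}5\int\theta\psi_n^2+C\sqrt aR^2 .
\]
Since $\int(1-\theta)\psi_n^2\le Ce^{-k\ell/2}R^2/k$, with $k\ell\to+\infty$, and since $k\sqrt a=o(a)$, we obtain
\[
h_{-n}[\psi_n]\le-\frac a3\int\psi_n^2 .
\]

\textbf{Step 4. Conclusion.} Suppose, by contradiction, that $\mu>-a/4$. Then $\gamma_{-n}$ dominates the spectral projector of $h_{-n}$ on $[-a,-a/4]$. As $h_{-n}\ge-a$, Step 3 gives
\[
\langle\psi_n,\gamma_{-n}\psi_n\rangle\ge\frac19\int\psi_n^2\ge\frac{cR^2}k .
\]
All the $\psi_n$ are bounded by $\psi_*=(r/R)^{kR/2-1}\mathbf 1_{\{r\le R\}}$, and $\int\psi_*\le8\pi R^2/k$. Summing over $n$ and using $\rho\le1$, we find
\[
c\,kR^4\le\sum_n2n\langle\psi_n,\gamma_{-n}\psi_n\rangle\le\sum_jw_j\Big(\int\psi_*|g_j|\Big)^2\le\int\psi_*\int\psi_*\rho\le\frac{CR^4}{k^2}.
\]
Hence $a=k^3\le C$, which is false for large $a$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec4}

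We fix $a\ge a_M$ and $\bn\in\mathcal C_M(A)$, and we denote by $E<0$ the minimum of $(P_\bn)$. The index $j$ runs over the shells of $\bn$, and $w_j$ are the nominal weights.

\textbf{Step 1. Scaling.} With $\lambda=2m\sqrt\eps$, so that $\lambda^3G_+=2m$, we write
\begin{equation}\label{scaling}
\Psi_j(x)=\lambda^{3/2}\begin{pmatrix}\varphi_j(\lambda x)\\-\sqrt\eps\,\chi_j(\lambda x)\end{pmatrix},\qquad\mu_j=2m\eps\,b_j,
\end{equation}
with spinors of the form \eqref{ansatz}. Let $\rho_g=\sum w_jg_j^2$ and $\rho_f=\sum w_jf_j^2$. We also set $K_\sigma=(1-\eta_\sigma\Delta)^{-1}$, $K_\omega=(1-\eta_\omega\Delta)^{-1}$ and
\[
K_+=\frac1{G_+}\Big(\frac{g_\sigma^2}{m_\sigma^2}K_\sigma+\frac{g_\omega^2}{m_\omega^2}K_\omega\Big),\qquad K_-=\frac1{\eps G_+}\Big(\frac{g_\sigma^2}{m_\sigma^2}K_\sigma-\frac{g_\omega^2}{m_\omega^2}K_\omega\Big).
\]
After eliminating $S$ and $V$, the system \eqref{walecka} becomes
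\begin{equation}\label{scaled}
\left\{\begin{aligned}
&i\bm\sigma\cdot\nabla\chi_j+(K_+\rho_f-K_-\rho_g+b_j)\varphi_j=0,\\
&-i\bm\sigma\cdot\nabla\varphi_j+(1-\eps b_j-K_+\rho_g+\eps^2K_-\rho_f)\chi_j=0 .
\end{aligned}\right.
\end{equation}
As operators from $H^2$ to $H^1$, we have $\|K_\sigma-1\|\le\sqrt{\eta_\sigma}$, $\|K_\omega-1\|\le\sqrt{\eta_\omega}$ and $\|K_\sigma-K_\omega\|\le|\eta_\sigma-\eta_\omega|/\sqrt{\eta_\sigma}$. We regard $p=(\eps,K_+,K_-)$ as a parameter, where $K_\pm$ are real radial Fourier multipliers with this norm. Then $p\to p_0=(0,1,a)$ as $\delta\to0$.

Let $\mathcal X^s$ be the space of triples $z=(g,f,B)$ such that the spinors \eqref{ansatz} built on $(f_j,g_j)$ are in $H^s(\R^3)$, and $B$ is a real symmetric matrix with $B_{jk}=0$ for $\kappa_j\ne\kappa_k$. On $\mathcal X^2$ we define
\begin{align*}
\cL_p(z)={}&\sum_jw_j\int\big(2f_jD_{\kappa_j}g_j-f_j^2\big)+\int\Big(\rho_gK_+\rho_f-\frac12\rho_gK_-\rho_g-\frac{\eps^2}2\rho_fK_-\rho_f\Big)\\
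&+\sum_{j,k}B_{jk}\Big(\int(g_jg_k+\eps f_jf_k)-\delta_{jk}\Big).
\end{align*}
In $\R^3$ we have $H^2\cdot H^2\subset H^2$ and $H^1\cdot H^2\subset H^1$. Hence the $L^2$ gradient $\cG_p$ of $\cL_p$ maps $\mathcal X^2$ to $\mathcal X^1$, and it is smooth in $(z,p)$.

At a critical point of $\cL_p$, the $\Psi_j$ are orthonormal. Moreover, in each channel, the Dirac operator $H$ of \eqref{walecka} satisfies
\[
w_j(H-m)\Psi_j=-2m\eps\sum_kB_{jk}\Psi_k .
\]
Since $H$ and $B$ are symmetric, $B_{jk}=0$ if $w_j\ne w_k$. An orthogonal transformation among the shells of the same channel and of the same weight diagonalizes $B$, and leaves the densities unchanged. We thus get a solution of \eqref{scaled}, whose $b_j$ are the eigenvalues of $(B_{jk}/w_j)$. A direct computation gives
\begin{equation}\label{Erel}
\cE_{\rm rel}=Am+2m\eps\,\cL_p(z).
\end{equation}

\textbf{Step 2. The set of minimizers.} Suppose that $\rho_g<1$, and that the $f$ and $B$ components of $\cG_{p_0}(z)$ vanish. Then the $g_j$ are orthonormal in each channel, $f_j=D_{\kappa_j}g_j/(1-\rho_g)$, and
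\begin{equation}\label{LE}
\cL_{p_0}(z)=\cE(g)\ge E .
\end{equation}
Let $\mathcal K$ be the set of critical points of $\cL_{p_0}$ with $\rho_g<1$ and $\cL_{p_0}=E$. It is nonempty by Theorem \ref{thm1}. Its elements correspond to minimizers of $(P_\bn)$, so their matrices $B$ are positive definite by Lemma \ref{key}.

We claim that $\mathcal K$ is compact in $\mathcal X^2$. By Lemma \ref{lemreg}, it is bounded in $\mathcal X^3$. By the proof of Lemma \ref{lemex}, the weak limit of a sequence in $\mathcal K$ gives a minimizer of $(P_\bn)$, which has mass $A$ by Lemma \ref{key}. So $g$ converges strongly in $L^2$, and in $H^2$ by interpolation. Since $v\ge c$, the same follows for $f$, and the claim is proved.

Let $z\in\mathcal K$. As $B$ is positive definite, the constant-coefficient part of $\cG_{p_0}'(z)$ is an isomorphism in the variables $(g,f)$. The other terms are compact, being of finite rank or multiplications by $H^2$ functions. Hence $\cG_{p_0}'(z):\mathcal X^2\to\mathcal X^1$ is a Fredholm operator of index zero.

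An element $\dot z=(\dot g,\dot f,\dot B)$ of its kernel is determined by $\dot g$. Indeed, if $\dot g=0$, the linearized equations give first $v\dot f=0$, and then $\sum_k\dot B_{jk}g_k=0$. By compactness of $\mathcal K$, there is an $L^2$-orthogonal projector $\Pi$, onto a finite-dimensional space of smooth families $g$, such that
\[
\cG_{p_0}'(z)\dot z=0\ \text{ and }\ \Pi\dot g=0\quad\Longrightarrow\quad\dot z=0,\qquad\text{for all }z\in\mathcal K .
\]

We let $\Pi$ act on the component $g$, and we claim that $\cG_{p_0}'(z)+\Pi$ is invertible for $z\in\mathcal K$. Let $\dot z$ be in its kernel. Then $\dot z$ satisfies the linearized equation for $f$ and the linearized orthonormality constraints. Differentiating \eqref{LE} twice along a curve of orthonormal families tangent to $\dot g$, we get $\langle\dot z,\cG_{p_0}'(z)\dot z\rangle\ge0$. Since
\[
\langle\dot z,\cG_{p_0}'(z)\dot z\rangle+\|\Pi\dot g\|^2=0,
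\]
we have $\Pi\dot g=0$. Hence $\dot z=0$, and the claim follows because the index is zero.

\textbf{Step 3. Reduction.} For $\xi$ in the range of $\Pi$, we set
\[
\widetilde\cL_p(z,\xi)=\cL_p(z)+\frac12\|\Pi g-\xi\|^2,\qquad\mathcal Z_p=\{(z,\xi):\nabla_z\widetilde\cL_p(z,\xi)=0\}.
\]
The set $\widetilde{\mathcal K}=\{(z,\Pi g):z\in\mathcal K\}$ is a compact subset of $\mathcal Z_{p_0}$. By Step 2 and the implicit function theorem, near each of its points $\mathcal Z_p$ is the graph of a map $\xi\mapsto z(\xi,p)$, which is smooth in $(\xi,p)$.

Let $\mathcal N$ be a closed neighborhood of $\widetilde{\mathcal K}$ on which $\rho_g<1$. We take it so small that, for $p$ close to $p_0$, the set $\mathcal Z_p\cap\mathcal N$ is covered by finitely many of these graphs, taken over compact balls. Then $\mathcal Z_p\cap\mathcal N$ is compact and nonempty. Let $(z_p,\xi_p)$ minimize $\widetilde\cL_p$ on it.

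By \eqref{LE}, $\widetilde\cL_{p_0}\ge E$ on $\mathcal Z_{p_0}\cap\mathcal N$, with equality exactly on $\widetilde{\mathcal K}$. Every point of $\widetilde{\mathcal K}$ is a limit of points of $\mathcal Z_p$ as $p\to p_0$. Therefore the points $(z_p,\xi_p)$ accumulate only on $\widetilde{\mathcal K}$, and they lie in the interior of $\mathcal N$ for $p$ close to $p_0$.

The gradient of $\xi\mapsto\widetilde\cL_p(z(\xi,p),\xi)$ is $\xi-\Pi g$, and it must vanish at $\xi_p$. Hence $\cG_p(z_p)=0$, and Step 1 gives an orthonormal solution of \eqref{walecka}. Since $z_p$ approaches $\mathcal K$, the $b_j$ stay in a compact subset of $(0,+\infty)$, and $\cL_p(z_p)\to E<0$. By \eqref{scaling} and \eqref{Erel}, $0<\mu_j<m$ and $\cE_{\rm rel}<Am$ for small $\delta$. Smoothness and exponential decay follow as at the end of the proof of Lemma \ref{lemreg}, because $S$ and $V$ vanish at infinity and $m-\mu_j$ lies in the spectral gap. \qed

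\appendix
\section{Riccati inequalities}

\begin{lem}\label{lemric}
Let $p$ and $F$ be locally integrable on $(0,+\infty)$, with $\dv p\ge F$ in the sense of distributions.
\begin{enumerate}[(i)]
\item If $\alpha,c>0$ and $F\ge cp^2$ a.e. on $\{p\le-\alpha\}$, then $p\ge-\alpha$ a.e. In particular, $p\ge-\sqrt a$ if $F=p^2-a$.
\item If $p$ is locally absolutely continuous and $F=p^2-a$, then $p\le\sqrt a+1/r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $r^2p-\int_1^rs^2F\,ds$ is nondecreasing. Suppose that $p(r_1)<-\alpha$, and set
\[
Z(r)=-r_1^2p(r_1)+\int_r^{r_1}s^2F\,ds .
\]
Then $r^2p\le-Z$ for $r\le r_1$. As long as $Z>\alpha r^2$, we have $-Z'\ge cZ^2/r^2$. So $Z$ increases as $r$ decreases, and the condition $Z>\alpha r^2$ holds on $(0,r_1]$. Hence $(1/Z)'\ge c/r^2$ on this interval. This is impossible, since $1/Z>0$ and $r^{-2}$ is not integrable at $0$. For the last assertion, we apply this to every $\alpha>\sqrt a$.

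(ii) The function $\bar p=\sqrt a+1/r$ solves $\dv\bar p=\bar p^2-a$. Where $w=p-\bar p$ is positive, it satisfies $w'\ge w^2+2\sqrt a\,w$. If $w$ were positive at some point, it would blow up at a finite radius.
\end{proof}

\end{document}
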